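# Bimetric Gravity and the Early Universe without Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** In bimetric cosmology matter propagates on the metric $\tilde g=g-B\,d\phi\otimes d\phi$, whose lightcones are wider than those of the gravitational metric $g$. Homogeneous solutions show that $\tilde g$ can inflate while matter obeys the strong energy condition. We prove that this holds without any symmetry, for the full nonlinear equations, when the matter is a massless scalar field. On every closed three-manifold, and near every spatial geometry, there is an open set of data for which $g$ begins at an isotropic big bang, while $\tilde g$ undergoes infinitely many e-folds with Hubble rate tending to $(6B)^{-1/2}$ and has no particle horizon. Open sets of these solutions also exit the inflationary phase. The phase does not constrain the spatial curvature at the exit, so it solves the horizon problem but not the flatness problem.

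## 1 Introduction

If light was faster than gravity in the early universe, distant regions could have been in causal contact without an inflaton potential. Bekenstein's disformal relation [2] makes this idea covariant. Gálvez Ghersi [1] used it to argue, from the Raychaudhuri equation and a modified Friedmann–Lemaître–Robertson–Walker (FLRW) model, that the matter metric can inflate with no violation of the strong energy condition, and that this solves the horizon and flatness problems.

The closest results concern homogeneous universes. Clayton and Moffat [3, 4] introduced the model and found its de Sitter phase, including the effect of radiation pressure. Kaloper [5] studied the same phase when matter is negligible. Linear perturbations of related models appear in [7, 8]. The claim about flatness, also made in [4], is disputed in [5, 6]. An explanation of homogeneity should not assume homogeneity, yet we know of no nonlinear result for this model without it.

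Such results do exist for big bangs in General Relativity with a scalar field [9–13]. The recent work [14] also proves isotropization, for steep negative potentials. All these singularities are *silent*: signals cover a finite comoving distance, and spatial derivatives become negligible. A model that solves the horizon problem has the opposite property. Its matter waves oscillate infinitely often as the singularity is approached. Ringström [15] treats linear equations of this *noisy* type on given backgrounds.

Here we prove nonlinear stability of the bimetric inflationary phase toward the past, with the backreaction of matter included. To our knowledge this is also the first stable big bang formation theorem without symmetry in which matter has no particle horizon.

We borrow several tools. Interpolation between decaying low norms and slowly growing high norms comes from [9, 10], and data near an arbitrary geometry from [11]. We commute with the Laplacian as in [12], use the scalar field as time as in [13], and evolve the curvature by the Bianchi identities as in [16]. The new step is a formulation in which the divergent speed of light multiplies only an operator that drops out of the energy estimate.

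Section 2 describes the two geometries and Section 3 derives the equations. Section 4 proves the main theorem and its cosmological consequences, and Section 5 discusses its scope. The appendices contain local existence and the high-order estimate.

## 2 The Induced Metric

### 2.1 Preliminaries

We use $8\pi G=1$, signature $(-+++)$ and $\mathrm{Ric}_{\beta\delta}=g^{\alpha\gamma}R_{\alpha\beta\gamma\delta}$. Let $B>0$ be constant and put

$$\tilde g=g-B\,d\phi\otimes d\phi,\qquad c=(1-B|d\phi|_g^2)^{1/2}.$$

The ratio of the volume elements is $c$. When $d\phi$ is timelike, $c$ is also the speed of light in units of the speed of gravity. The two Hessians of a function are related by

$$\tilde\nabla_\mu\tilde\nabla_\nu f=\nabla_\mu\nabla_\nu f+B\,\tilde g^{-1}(d\phi,df)\,\nabla_\mu\nabla_\nu\phi. \tag{2.1}$$

In particular $\tilde\nabla\tilde\nabla\phi=c^{-2}\nabla\nabla\phi$.

A choice of length unit sets $B=1/6$. Define a time $\tau$, **increasing toward the past**, by $\phi=\phi_0-\sqrt6\,\tau$. With zero shift,

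$$g=-N^2d\tau^2+h,\qquad \tilde g=-M^2d\tau^2+h,\qquad M=\sqrt{1+N^2},\qquad c=M/N .$$

The unit normals are $n=N^{-1}\partial_\tau$ and $\tilde n=M^{-1}\partial_\tau$. We rescale as follows:

$$a=e^{-\tau},\quad \varepsilon=a^5,\quad h=a^2\gamma,\quad N=a^6e^\nu,\quad k=\tfrac12h^{-1}\partial_\tau h=\kappa-I . \tag{2.2}$$

Thus $\partial_\tau\gamma=2\kappa$. We write $\kappa=\sigma+\frac13\theta I$ with $\sigma$ trace-free.

From now on $D$, $\Delta$, $\mathrm{div}$, $\mathrm{Riem}$, $\mathrm{Ric}$, $R$ and all norms refer to $\gamma$, unless marked otherwise. Latin indices refer to a $\gamma$-orthonormal frame $e_i$, so $E_i=a^{-1}e_i$ is orthonormal for both $g$ and $\tilde g$. A star denotes a sum of contractions with constant coefficients.

### 2.2 Curvature of the two metrics

Define the spatial tensors

$$\begin{aligned}
\mathsf R_{ijlm}&=N^2\mathrm{Riem}_g(E_i,E_j,E_l,E_m),& \mathsf C_{jlm}&=N^2\mathrm{Riem}_g(n,E_j,E_l,E_m),\\
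\mathsf E_{ij}&=N^2\mathrm{Riem}_g(n,E_i,n,E_j),& \mathsf S_{ij}&=N^2\mathrm{Ric}_g(E_i,E_j).
\end{aligned}$$

The second fundamental form of a slice in $g$ is $k/N$. The Gauss, Codazzi and Ricci equations give

$$\begin{aligned}
\mathsf R_{ijlm}&=\varepsilon^2e^{2\nu}\mathrm{Riem}_{ijlm}+k_{il}k_{jm}-k_{im}k_{jl},\\
\mathsf C_{jlm}&=\varepsilon e^{2\nu}\big[D_m(e^{-\nu}k_{jl})-D_l(e^{-\nu}k_{jm})\big],\\
\mathsf E_{jm}&=\mathsf R_{ijim}-\mathsf S_{jm}=\big[-\partial_\tau k-k^2+k\,\partial_\tau\ln N+a^{-2}ND^2N\big]_{jm},
\end{aligned}\tag{2.3}$$

where $\partial_\tau$ acts on $k$ as a mixed tensor.

The same identities hold for $\tilde g$, with $M$ in place of $N$. Put $\tilde{\mathsf E}_{ij}=\mathrm{Riem}_{\tilde g}(\tilde n,E_i,\tilde n,E_j)$ and $A=\varepsilon D\nu$. Using $M^2=1+N^2$ to compare the two sets of identities, we get

$$\begin{aligned}
M^2\tilde{\mathsf E}&=\mathsf E+M^{-2}\big[e^{2\nu}A\otimes A-(\partial_\tau\nu-6)k\big],\\
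\mathrm{Ric}_{\tilde g}(\tilde n,E_j)&=c^{-1}\mathrm{Ric}_g(n,E_j)+a^{-6}M^{-3}\big[(k-I\operatorname{tr}k)A\big]_j .
\end{aligned}\tag{2.4}$$

Second derivatives of the lapse have cancelled. This reflects the familiar description of $\tilde g$ as the metric induced on a brane [17], and it will prevent a loss of derivatives.

## 3 Action and motion equations

### 3.1 General structure

We take the Klein–Gordon version of the action in [1], with a massless scalar $\chi$ as matter:

$$S=\int\!\sqrt{-g}\,\Big(\tfrac12R_g-\tfrac12|d\phi|_g^2-V(\phi)\Big)-6\int\!\sqrt{-\tilde g}\;|d\chi|^2_{\tilde g}.$$

The factor $6$ only normalizes $\chi$. The potential is any smooth function with

$$|V(\phi)|+|V'(\phi)|\le C e^{4|\phi|}. \tag{3.1}$$

This includes $V=0$, a cosmological constant and all polynomials.

The matter stress tensor is $\tilde T=12\,(d\chi\otimes d\chi-\frac12|d\chi|^2_{\tilde g}\,\tilde g)$. It obeys the strong energy condition, and describes a stiff fluid when $d\chi$ is timelike. Raising its indices with $\tilde g$, the field equations are

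$$\begin{gathered}
G^{\mu\nu}=\nabla^\mu\phi\nabla^\nu\phi-\big(\tfrac12|d\phi|_g^2+V\big)g^{\mu\nu}+c\,\tilde T^{\mu\nu},\qquad \tilde\Box\chi=0,\\
\nabla_\mu\big[(g^{\mu\nu}+Bc\,\tilde T^{\mu\nu})\partial_\nu\phi\big]=V'.
\end{gathered}\tag{3.2}$$

By (2.1) and $\tilde\nabla_\mu\tilde T^{\mu\nu}=0$, the last equation is equivalent to

$$\mathcal Z^{\mu\nu}\nabla_\mu\nabla_\nu\phi=V',\qquad \mathcal Z^{\mu\nu}=g^{\mu\nu}+Bc^{-1}\tilde T^{\mu\nu}. \tag{3.3}$$

### 3.2 The rescaled equations

Set

$$u=a^3\,\tilde n(\chi),\quad v=a^2D\chi,\quad \varrho=u^2+|v|^2,\quad \mu_0=a^{12}V,\quad \mu_1=a^{12}V'/\sqrt6 .$$

The $\mu_i$ depend only on $\tau$. By (3.1) they are $O(a^{11/5})$.

In the frame $(\tilde n,E_i)$, the normal, mixed and spatial components of $\tilde T$ are $6a^{-6}$ times

$$\varrho,\qquad 2uv,\qquad 2v\otimes v+(u^2-|v|^2)I .$$

In the frame $(n,E_i)$, the source $c\,\tilde T^{\mu\nu}$ has these components multiplied by $c^{-1}$, $1$ and $c$ respectively. Einstein's equations therefore give

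$$\mathsf S=12Me^\nu v\otimes v+\big(e^{2\nu}\mu_0-3e^\nu\varrho/M\big)I,\qquad \mathrm{Ric}_g(n,E_i)=12a^{-6}uv_i . \tag{3.4}$$

The constraints are

$$4\theta=\tfrac23\theta^2-|\sigma|^2+\varepsilon^2e^{2\nu}R-12a^{12}e^{3\nu}\varrho/M-2e^{2\nu}\mu_0, \tag{3.5}$$

$$\mathrm{div}(e^{-\nu}k)-D\operatorname{tr}(e^{-\nu}k)=12\,a\,uv. \tag{3.6}$$

From (2.3) and the wave equation for $\chi$,

$$\partial_\tau k=(\partial_\tau\nu-6-\operatorname{tr}k)\,k+\varepsilon^2e^{2\nu}(D^2\nu+D\nu\otimes D\nu-\mathrm{Ric})+\mathsf S, \tag{3.7}$$

$$\partial_\tau u=a^{-1}\mathrm{div}(Mv)-\theta u,\qquad \partial_\tau v=a^{-1}D(Mu)-2v. \tag{3.8}$$

In the coordinates $(\tau,x)$, the $\tau\tau$, mixed and spatial components of $-\nabla\nabla\tau$ are $\partial_\tau\ln N$, $D\nu$ and $\partial_\tau h/2N^2$. Hence (3.3) becomes

$$\lambda(\partial_\tau\nu-6)=\operatorname{tr}(Zk)-w\cdot A-e^{2\nu}\mu_1, \tag{3.9}$$

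where

$$\lambda=1-\frac{a^{12}e^{3\nu}\varrho}{M^3},\qquad Z=I+\frac{e^\nu}{M}\big[2v\otimes v+(u^2-|v|^2)I\big],\qquad w=\frac{4a^6e^{3\nu}}{M^2}\,uv .$$

Initial data on a slice consist of $(\gamma,\kappa,\nu,u,\chi)$ obeying (3.5) and (3.6). Appendix A shows that they have a local development when $\lambda>0$ and $Z>0$.

### 3.3 A symmetric system

The coefficient $a^{-1}$ in (3.8) is not integrable in $\tau$. We now isolate it.

Let $\Psi=\tilde\nabla\tilde\nabla\chi$ and $W=\varepsilon Dv$. Then $a^9\Psi(E_i,E_j)=W_{ij}-a^6uk_{ij}/M$. Define

$$\begin{aligned}
Q&=a^9\Psi(\tilde n,\tilde n)=\varepsilon\,\mathrm{div}\,v-a^6u\operatorname{tr}k/M,\\
P_i&=a^9\Psi(\tilde n,E_i)=\varepsilon D_iu-a^6(kv)_i/M .
\end{aligned}\tag{3.10}$$

The formula for $Q$ uses $\tilde\Box\chi=0$. Our unknown is

$$X=(\nu;\ \kappa,A;\ \mathsf R-\mathsf R_*,\mathsf C;\ u-1,v;\ Q,P),\qquad (\mathsf R_*)_{ijlm}=\delta_{il}\delta_{jm}-\delta_{im}\delta_{jl}.$$

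Call a tensor *regular* if its frame components are smooth $O(3)$-equivariant functions of those of $(X,W)$ near zero, and of $(a,\mu_0,\mu_1)$. Negative powers of $a$ are excluded. We denote any regular tensor by $F$.

**Lemma 1.** *Every solution satisfies*

$$\partial_\tau X=a^{-1}\mathcal DX+\varepsilon\,\mathcal B^iD_iX+F. \tag{3.11}$$

*The operator $\mathcal D$ acts on the pairs $(u-1,v)$ and $(Q,P)$ by $(f,\omega)\mapsto(\mathrm{div}\,\omega,Df)$, and vanishes on the other components. The matrices $\mathcal B^i$ are regular and depend only on $(a,\nu,u,v)$. There is a positive definite symmetric matrix $\mathcal H$ of the same kind, equal to the identity on those two pairs, such that each $\mathcal H\mathcal B^i$ is symmetric.*

*Proof.* By (2.3), (2.4), (3.4), (3.9) and (3.10), the following are regular:

$$\partial_\tau\nu,\quad \varepsilon Du,\quad \varepsilon^2\mathrm{Ric},\quad \varepsilon(D_ik_{jl}-D_jk_{il}),\quad \mathsf S,\quad \mathsf E,\quad \tilde{\mathsf E},\quad a^6\mathrm{Ric}_{\tilde g}(\tilde n,E_j).$$

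So are $a^{-1}DN=e^\nu A$ and $a^{-1}DM=a^6e^{2\nu}A/M$, and $\varepsilon D$ applied to any smooth function of $(a,\nu,u,v)$. Changing index positions under $\partial_\tau$ adds only regular terms. We treat the blocks in turn; the first is just $\partial_\tau\nu=F$.

*The pair $(\kappa,A)$.* Use (3.7), and apply $\varepsilon D_j$ to (3.9). Exchange the indices of $Dk$ by Codazzi, and use $D_jA_i=D_iA_j$. This gives

$$\partial_\tau\kappa_{ij}=\varepsilon e^{2\nu}D_iA_j+F,\qquad \lambda\,\partial_\tau A_j=\varepsilon\,(Z_{il}D_i\kappa_{lj}-w_iD_iA_j)+F.$$

Regard $\kappa$ as a general two-tensor. The quadratic form $Z_{il}\kappa_{ij}\kappa_{lj}+\lambda e^{2\nu}|A|^2$ symmetrizes this block.

*The pair $(\mathsf R,\mathsf C)$.* The Bianchi identities for $g$, with spatial frame indices $i,j,l,m$, read

$$\begin{gathered}
\nabla_nR_{ijlm}=\nabla_iR_{njlm}-\nabla_jR_{nilm},\\
\nabla_nR_{njlm}=\nabla_iR_{ijlm}-\nabla_l(\mathrm{Ric}_g)_{jm}+\nabla_m(\mathrm{Ric}_g)_{jl}.
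\end{gathered}$$

Multiply by $N^3$ and express $\nabla$ through $\partial_\tau$ and $D$. The extra terms are products of $k$, $\partial_\tau\ln N$ or $a^{-1}DN$ with $\mathsf R$, $\mathsf C$, $\mathsf E$, $\mathsf S$ or $N^2\mathrm{Ric}_g(n,E_i)$. The Ricci derivatives contribute $\varepsilon e^\nu D\mathsf S$. All of these are regular, so

$$\partial_\tau\mathsf R_{ijlm}=\varepsilon e^\nu(D_i\mathsf C_{jlm}-D_j\mathsf C_{ilm})+F,\qquad \partial_\tau\mathsf C_{jlm}=\varepsilon e^\nu D_i\mathsf R_{ijlm}+F.$$

The form $\frac12|\mathsf R|^2+|\mathsf C|^2$ symmetrizes this block.

*The matter pairs.* Equation (3.8) says $\partial_\tau(u,v)=a^{-1}M\,\mathcal D(u,v)+F$. For $(Q,P)$, the Ricci identity and $\tilde\Box\chi=0$ give

$$\begin{aligned}
(\tilde\nabla_{\tilde n}\Psi)(E_i,\tilde n)-(\tilde\nabla_{E_i}\Psi)(\tilde n,\tilde n)&=a^{-3}\,\tilde{\mathsf E}*v,\\
(\tilde\nabla_{E_i}\Psi)(E_i,\tilde n)-(\tilde\nabla_{\tilde n}\Psi)(\tilde n,\tilde n)&=a^{-3}\big[\mathrm{Ric}_{\tilde g}(\tilde n,E_j)v_j-u\operatorname{tr}\tilde{\mathsf E}\big].
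\end{aligned}$$

After multiplication by $a^9M$, the right sides are regular. The connection terms are products of $a^9\Psi$ with $k$ or $a^{-1}DM$, and are also regular. Hence $\partial_\tau(Q,P)=a^{-1}M\,\mathcal D(Q,P)+F$.

Finally,

$$a^{-1}M=a^{-1}+\varepsilon\,\frac{a^6e^{2\nu}}{1+M}.$$

The second term multiplies the symmetric coefficient matrices of $\mathcal D$, and we include it in $\varepsilon\mathcal B^i$. ∎

## 4 Cosmological features

### 4.1 The inflationary phase without symmetry

**Theorem.** *Let $(\Sigma,\mathring\gamma)$ be any closed connected Riemannian three-manifold. Let $V$ satisfy (3.1), and fix $\phi_0$ and an integer $r\ge6$. There are an integer $s$ and constants $a_*,C>0$ with the following property.*

*Suppose $a_0=e^{-\tau_0}<a_*$, and smooth data at $\tau_0$ obey the constraints and*

$$\|(\gamma-\mathring\gamma,\ \kappa,\ \nu,\ u-1,\ v)\|_{C^{s+2}(\mathring\gamma)}<a_0^2 . \tag{4.1}$$

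*Then the solution of (3.2) exists on $[\tau_0,\infty)\times\Sigma$. There are a constant $u_\infty=1+O(a_0^2)$ and a metric $\gamma_\infty$ such that*

$$\begin{gathered}
|\kappa|\le Ca^2,\qquad |u-u_\infty|+|v|+|\nu+2\ln u_\infty|\le Ca,\\
\|\gamma-\gamma_\infty\|_{C^r}\le Ca^{9/10},\qquad \|\gamma_\infty-\mathring\gamma\|_{C^r}\le Ca_0^{9/10}.
\end{gathered}\tag{4.2}$$

*For every $a_0<a_*$, the open set of data defined by (4.1) is nonempty.*

*Proof.* Write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_j$ for the $H^j$ norm. Constants $C$ never depend on $a_0$, which we take small. Let $\beta$ be the absolute constant of Lemma 2 in Appendix B, and fix an even $s\ge10(r+2)(\beta+2)$.

Consider an interval starting at $\tau_0$ on which

$$|\kappa|+|v|+|Du|+|Dv|\le a,\qquad |\nu|+|u-1|\le a_0^{1/2},\qquad \|X\|_s\le a^{-\beta-1}. \tag{4.3}$$

These inequalities are strict at $\tau_0$. We will improve each of them.

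*Step 1: intermediate derivatives.* Since $|\partial_\tau\gamma|\le2a$, we have $\frac12\mathring\gamma\le\gamma\le2\mathring\gamma$. The Poincaré inequality therefore holds with a uniform constant. So does the embedding $\sup|T|\le C\|T\|_2$, by Kato's inequality.

Let $\bar u$ be the mean of $u$. For $j\le r$, the interpolation inequality (B.1) bounds $\sup|D^jT|$ by $C\|T\|^{1-\vartheta}\|T\|_s^\vartheta$, with $\vartheta=(r+2)/s$. Our choice of $s$ gives

$$|D^j\kappa|+|D^j(u-\bar u)|+|D^jv|\le Ca^{9/10},\qquad |D^j\nu|\le Ca^{-1/10}\qquad(j\le r). \tag{4.4}$$

Integrate $\partial_\tau\gamma=2\kappa$, using induction on the number of derivatives and Grönwall's inequality. This yields

$$\|\gamma-\mathring\gamma\|_{C^r}\le Ca_0^{9/10},\qquad \|\partial_\tau\gamma\|_{C^r}\le Ca^{9/10}. \tag{4.5}$$

In particular, $\mathrm{Ric}$ is bounded in $C^4$.

*Step 2: the high norm.* By (2.3), (3.10) and (4.3)–(4.5),

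$$|X|+|W|+\varepsilon|DX|\le Ca_0^{1/2}.$$

Lemma 2 applies and gives $\|X\|_s\le Ca^{-\beta}$. This improves the last bound in (4.3).

*Step 3: shear and expansion.* Equation (3.9) gives

$$\partial_\tau\nu=3(1-e^\nu u^2)+O(a). \tag{4.6}$$

Thus $\partial_\tau\nu-6-\operatorname{tr}k=-3+O(a_0^{1/2})$. The trace-free part of (3.7) then implies

$$\partial_\tau|\sigma|\le-\tfrac52|\sigma|+Ca^2,$$

so $|\sigma|\le Ca^2$. The constraint (3.5) gives $|\theta|\le Ca^2$. Differentiating it and using (4.4) gives $|D^j\theta|\le Ca^{9/5}$ for $j\le4$.

*Step 4: the matter waves.* Here we need the decay rate $a$ with no loss. Put $f=\Delta^2u$ and $\psi=\Delta\,\mathrm{div}\,v$. By (3.8),

$$\partial_\tau f=a^{-1}\Delta\psi+e_1,\qquad \partial_\tau\psi=a^{-1}f-2\psi+e_2,$$

where

$$\begin{aligned}
e_1&=[\partial_\tau,\Delta^2]u-\Delta^2(\theta u)+a^{-1}\Delta^2\mathrm{div}\big((M-1)v\big),\\
e_2&=[\partial_\tau,\Delta\,\mathrm{div}]v+a^{-1}\Delta^2\big((M-1)u\big).
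\end{aligned}$$

The commutators are sums of terms $D^i\kappa*D^j(u-\bar u)$ and $D^i\kappa*D^jv$ with $i+j\le4$. Also $M-1=a^{12}e^{2\nu}/(1+M)$. Hence (4.4) and Step 3 give $\|e_1\|+\|e_2\|_1\le Ca^{9/5}$.

Define

$$Y=\int_\Sigma\big(f^2+|D\psi|^2-2af\psi\big).$$

Since $\psi$ has mean zero, $Y$ is comparable to $\|f\|^2+\|D\psi\|^2$. On differentiating $Y$, the terms containing $a^{-1}$ cancel after an integration by parts. We obtain

$$\frac{dY}{d\tau}=-2Y+2a\!\int_\Sigma f\psi+O\big(aY+a^{9/5}Y^{1/2}\big).$$

Therefore $y=Y^{1/2}/a$ obeys $y'\le Cay+Ca^{4/5}$, with $y(\tau_0)\le Ca_0$. It follows that $y\le Ca_0^{4/5}$.

Now $f=\Delta^2u$ and $\psi=\Delta^2(a^2\chi)$. Elliptic estimates, which are uniform by (4.5), give

$$\|u-\bar u\|_4+\|v\|_4\le Ca_0^{4/5}a .$$

Together with Step 3, this improves the first bound in (4.3).

*Step 5: the lapse.* By (3.8), $\int_\Sigma u$ is conserved. The volume changes at the rate $\int_\Sigma\theta=O(a^2)$. Hence $\bar u=u_\infty+O(a^2)$ for a constant $u_\infty=1+O(a_0^2)$, and $|u-u_\infty|\le Ca$. (On a finite interval, take $u_\infty$ to be the final value of $\bar u$.)

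For $z=\nu+2\ln u_\infty$, equation (4.6) becomes $\partial_\tau z=3(1-e^z)+O(a)$. Since $z$ is small, $\partial_\tau|z|\le-2|z|+Ca$, and so $|z|\le Ca$. This improves the middle bound in (4.3).

*Step 6: continuation.* By continuity, (4.3) holds as long as the solution exists. Suppose this time were finite. Lemma 2 would bound $X$ in every Sobolev space. As in Step 1, $\gamma$ would be bounded in every $C^j$, and the equations would bound all time derivatives. The solution would then extend smoothly to the endpoint, where $\lambda$ is near $1$ and $Z$ is near $2I$. Appendix A would continue it further, a contradiction. The solution is therefore global, and (4.2) follows from Steps 1–5.

*Step 7: existence of data.* Take $\gamma=\mathring\gamma$, $u=1$, $\chi$ constant and $k=-e^\nu I$. Then (3.6) holds, and (3.5) becomes the pointwise equation

$$e^{2\nu}\big(6+a_0^{10}R-2\mu_0\big)=6+12a_0^{12}e^{3\nu}/M .$$

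The implicit function theorem gives a smooth solution with $\|\nu\|_{C^{s+2}}=O(a_0^{11/5})$. These data satisfy (4.1). ∎

### 4.2 Geometric consequences

**Corollary 1.** *The solutions of the Theorem have the following properties.*

1. *The matter metric inflates for infinitely many e-folds. Its expansion rate is $1+O(a^2)$ in every direction, that is, asymptotically $(6B)^{-1/2}$ in general units. Moreover $\mathrm{Ric}_{\tilde g}(\tilde n,\tilde n)=-3+O(a)$.*
2. *The strong energy condition holds for the matter in $\tilde g$, and for the total source of $g$.*
3. *The metric $g$ begins at a curvature singularity a finite time in the past. The ratio of its Weyl to its Ricci curvature, in the frame $(n,E_i)$, is $O(a^2)$. The matter density is $6u_\infty^2a^{-6}(1+O(a))$, so it becomes spatially uniform.*
4. *There is no particle horizon for $\tilde g$. The past of any event on the slice $a=a_1$ contains the entire slice $a=a_2$ whenever*
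$$a_2^{-1}>a_1^{-1}+\sqrt2\,\operatorname{diam}(\Sigma,\mathring\gamma).$$
*By contrast, the particle horizon of $g$ has comoving radius $O(a_1^5)$.*

*Proof.* The future expansion tensor of $\tilde g$ is $-k/M=I+O(a^2)$. Inserting (4.2) and (4.4) in (2.3) and (3.4) gives

$$\mathsf S=-3I+O(a),\qquad \mathsf E=5I+O(a).$$

The trace-free parts of both are $O(a^2)$, and $\mathsf C=O(a^4)$. Equations (2.4) and (4.6) now give $\tilde{\mathsf E}=-I+O(a)$, which proves 1.

In the frame $(n,E_i)$,

$$N^2\mathrm{Ric}_g=\operatorname{diag}(15,-3,-3,-3)+O(a).$$

This form is positive on causal vectors, which proves 2.

It also gives $N^2R_g\to-24$, while past timelike curves have $g$-length at most $\int\sup N\,d\tau<\infty$. The Weyl tensor is determined linearly by $\mathsf C$ and the trace-free parts of $\mathsf E$ and $\mathsf S$. The density is $6a^{-6}\varrho$. This proves 3.

For 4, a curve $x(\tau)$ is $\tilde g$-timelike if $|\dot x|_{\mathring\gamma}<1/(\sqrt2a)$, because $M\ge1$ and $\gamma\le2\mathring\gamma$. A $g$-causal curve has $|\dot x|_{\mathring\gamma}\le Ca^5$. Integrating these speeds gives both claims. ∎

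Matter is what causes the isotropization. Its contribution to the energy density of $g$ is negligible, but its pressure is amplified by $c$ and remains of leading order. Without $\chi$, the Kasner–scalar solutions retain their anisotropy.

### 4.3 Modified FLRW cosmology and the exit

Let $V=0$ and $h=\alpha(\tau)^2\hat\gamma$, where $\hat\gamma$ has constant curvature $\mathsf k\in\{0,-1\}$ on a closed manifold. The scalar equations in (3.2) integrate to

$$\tilde n(\chi)=p\,\alpha^{-3},\qquad 1=\frac{p^2N}{\alpha^6M}+\frac{qN}{\alpha^3}, \tag{4.7}$$

and we take the constants $p,q$ positive. The Hamiltonian constraint is

$$(\partial_\tau\ln\alpha)^2=1+\frac{2p^2N^3}{\alpha^6M}-\frac{\mathsf kN^2}{\alpha^2}. \tag{4.8}$$

The right side of the second equation in (4.7) increases from $0$ to $\infty$ with $N$. It therefore determines a unique $N(\alpha)$. By (4.8), the expanding solution covers $0<\alpha<\infty$. Throughout, $Z>0$, and $\lambda>0$ because $p^2N<\alpha^6M$.

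**Corollary 2.** *Fix any slice of one of these FLRW solutions. All sufficiently $C^\infty$-close data obeying the constraints, with no symmetry and with $\phi$ not necessarily constant, evolve toward the past into the regime of the Theorem.*

*Given $\delta>0$, if the slice is late enough, these data also have $c<1+\delta$ and $\mathrm{Ric}_{\tilde g}(\tilde n,\tilde n)>0$. Thus they have left the inflationary phase.*

*Proof.* As $\alpha\to0$, equation (4.7) gives $N=p^{-2}\alpha^6(1+O(\alpha^3))$. Then (4.8) gives $\partial_\tau\ln\alpha=-1+O(\alpha^{10})$. Choose $\phi_0$ so that $\alpha=p^{1/3}a\,(1+O(a^{10}))$.

With $\mathring\gamma=p^{2/3}\hat\gamma$, the left side of (4.1) is $O(a_0^3)$. So (4.1) holds on a sufficiently early slice. By Cauchy stability (Appendix A), every nearby solution contains a level set of $\phi$ on which it also holds.

As $\alpha\to\infty$, we have $N=q^{-1}\alpha^3(1+O(\alpha^{-6}))$, so $c\to1$. In the proper time $\tilde t$ of the matter metric,

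$$(d\alpha/d\tilde t)^2=-\mathsf k+(q^2+2p^2)\alpha^{-4}+O(\alpha^{-6}).$$

The remainder is analytic in $1/\alpha$, so the expansion eventually decelerates. This means $\mathrm{Ric}_{\tilde g}(\tilde n,\tilde n)>0$. Both strict inequalities persist under small perturbations. ∎

### 4.4 Flatness

The Theorem allows any $\mathring\gamma$. An infinitely long inflationary phase therefore places no restriction on the spatial geometry.

The reason is visible in (3.5). In units of the matter Hubble rate, the spatial curvature is about $a^{-2}R$, and it decreases as the universe expands. This is the decrease used in [4]. However, curvature enters the constraint with an extra factor $c^{-2}$. The resulting term is $a^{10}e^{2\nu}R$, which grows as the universe expands. The two measures agree once $c$ reaches $1$.

The curvature at the exit is in fact free. Take $\mathsf k=-1$. The scaling

$$(p,q,\alpha)\mapsto(\ell^3p,\ \ell^3q,\ \ell\alpha)$$

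preserves (4.7) and the first two terms of (4.8), but multiplies the curvature term by $\ell^{-2}$. At any prescribed value of $c>1$, the curvature's share of (4.8) thus takes every value in $(0,1)$.

By Corollary 2, each of these solutions has a neighborhood of inhomogeneous solutions that also inflate for infinitely many e-folds. This extends the objection of [5, 6] to open sets of solutions of the nonlinear equations.

## 5 Discussions

The inflationary phase proposed in [1, 4, 5] does not depend on FLRW symmetry. It occurs for open sets of data on every closed three-manifold, for a wide class of potentials, with the strong energy condition intact. Toward the past, the horizon disappears and the density becomes uniform and the expansion isotropic. The spatial geometry remains arbitrary, so flatness needs a separate explanation.

The result has limits. It concerns one matter species and a canonical kinetic term for $\phi$. It does not establish the independence of species suggested in [1], or treat the cuscuton regime. For softer fluids we expect that sound waves may form shocks over the infinite conformal time, but we have not proved this.

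The stability is global toward the past, while the exit is established only at a finite time. We do not claim that $\tilde g$ is geodesically complete, and its spatial curvature diverges unless $\gamma_\infty$ is flat. Finally, the analysis is classical.

## Appendix A: The local Cauchy problem

Put $b=B\,\tilde g^{-1}(d\phi,d\chi)$. By (2.1) and (3.3), the scalar equations are

$$\mathcal F_1=\mathcal Z^{\mu\nu}\nabla_\mu\nabla_\nu\phi-V'=0,\qquad \mathcal F_2=\tilde g^{\mu\nu}(\nabla_\mu\nabla_\nu\chi+b\,\nabla_\mu\nabla_\nu\phi)=0 .$$

The equivalent pair $(\mathcal F_1+b\mathcal F_2,\ \mathcal F_2)$ has principal coefficients

$$J^{T}\begin{pmatrix}\mathcal Z^{\mu\nu}&0\\0&\tilde g^{\mu\nu}\end{pmatrix}J,\qquad J=\begin{pmatrix}1&0\\b&1\end{pmatrix}.$$

It contains only first derivatives of $g$. In wave gauge, Einstein's equations are wave equations for $g$ containing only first derivatives of $\phi$ and $\chi$.

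The combined second-order system thus has symmetric principal matrices. On a slice of constant $\phi$ with zero shift, $\mathcal Z^{\tau\tau}=-\lambda/N^2$ and the spatial block of $\mathcal Z$ is $a^{-2}Z$. If $\lambda>0$ and $Z>0$, the time-time matrix is negative definite and the spatial quadratic form is positive definite. These conditions are open.

Taking first derivatives as unknowns now gives a quasilinear symmetric hyperbolic system. Such systems have unique local smooth solutions, which depend continuously on the data over compact time intervals [18].

By diffeomorphism invariance, the two scalar equations make the source in (3.2) divergence-free. The standard arguments [19] therefore propagate the wave gauge from data obeying the constraints, and give geometric uniqueness and Cauchy stability.

Near the initial slice, $\phi$ is a time function, and we can return to the gauge of Section 2. In that gauge, (3.7)–(3.9) and the definitions of $\kappa$ and $u$ determine all time derivatives from the data. Solutions with the same data on a slice therefore join smoothly.

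## Appendix B: The high-order estimate

In this appendix $|T|$ is the supremum norm.

**Lemma 2.** *There is an absolute constant $\beta$ with the following property. Suppose $a_0$ is small, and a smooth solution on $[\tau_0,\tau_1)$ satisfies*

$$\tfrac12\mathring\gamma\le\gamma\le2\mathring\gamma,\quad |\mathrm{Ric}|\le C,\quad |Du|+|Dv|\le a,\quad |X|+|W|+\varepsilon|DX|\le Ca_0^{1/2}.$$

*For even $s\ge4$, put $\mathcal N=1+\|X\|_s+\|\mathrm{Ric}\|_{s-2}$. Then $\mathcal N$ is bounded on bounded subintervals. If $a_0$ is also small depending on $s$, then*

$$\mathcal N(\tau)\le C_s\,\mathcal N(\tau_0)\,(a_0/a)^\beta .$$

*Proof.* Hamilton's interpolation inequalities [20, §12], together with Hölder's inequality, give

$$\|T\|_j\le C\|T\|^{1-j/s}\|T\|_s^{j/s}, \tag{B.1}$$

$$\|D^{j_1}T_1*\cdots*D^{j_p}T_p\|\le C\sum_i\|T_i\|_{j_1+\dots+j_p}\prod_{l\ne i}|T_l| . \tag{B.2}$$

The constants are independent of the metric. In three dimensions $\mathrm{Riem}$ is linear in $\mathrm{Ric}$.

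Let $L=\Delta^{s/2}$. Here $\Delta=D_iD_i$, except on $v$ and $P$, where we use the Hodge Laplacian $D_iD_i-\mathrm{Ric}$. Then $L$ commutes exactly with $\mathcal D$.

Integration by parts gives $\|D^2T\|\le C(\|\Delta T\|+\|T\|_1)$ for any tensor. Iterate this inequality, bound the curvature commutators by (B.2), and absorb intermediate norms by (B.1). The result is

$$\|T\|_s\le C_s\big(\|LT\|+\|T\|+|T|\,\|\mathrm{Ric}\|_{s-2}\big). \tag{B.3}$$

By the Gauss equation, $\varepsilon^2\mathrm{Ric}$ is a smooth function of $X$. Thus $\varepsilon^2\|\mathrm{Ric}\|_s\le C_s\mathcal N$. Interpolating between orders $s-2$ and $s$ gives

$$\varepsilon\|\mathrm{Ric}\|_{s-1}\le C_s\mathcal N. \tag{B.4}$$

Let $\mathcal R$ denote any quantity whose $L^2$ norm is at most

$$C_s\big(a_0^{1/2}\mathcal N+\|X\|_{s-1}+1\big).$$

*(a) The tensor $W$.* The difference $LW-\varepsilon DLv$ consists of terms with a factor $\varepsilon$, at least one curvature factor, and at most $s-1$ derivatives. By (B.2), its norm is at most

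$$C_s\,\varepsilon\big(|v|\,\|\mathrm{Ric}\|_{s-1}+\|v\|_{s-1}\big).$$

It is therefore $\mathcal R$, by (B.4). The one-form $Lv$ is exact, so Bochner's identity gives

$$\|DLv\|^2=\|L\,\mathrm{div}\,v\|^2-\int_\Sigma\mathrm{Ric}(Lv,Lv).$$

With (3.10), this yields $\|LW\|\le\|LQ\|+\mathcal R$. Then (B.3) gives $\|W\|_s\le C_s\mathcal N$. Also $\|W\|_{s-1}\le\varepsilon\|v\|_s$.

*(b) The source.* The chain rule gives

$$LF=F_X\,LX+F_W\,LW+\mathcal R .$$

Indeed, terms with two or more differentiated factors are bounded by $C_s(|X|+|W|)\mathcal N$. The Hodge Laplacian adds curvature terms with at most $s-2$ derivatives, acting on $v$, $P$ and the one-form components of $F$. Those components vanish at $X=W=0$ by equivariance, so these terms are also $\mathcal R$ by (B.2). The matrices $F_X$ and $F_W$ are bounded by an absolute constant.

*(c) The commutators.* The commutator $[\partial_\tau,L]X$ consists of terms $D^i\kappa*D^jX$ with $i+j=s$, and of similar terms with curvature factors and at most $s-2$ derivatives. Since $\kappa$ is part of $X$, its norm is at most $C_s|X|\mathcal N$.

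In $[L,\varepsilon\mathcal B^iD_i]X$, the terms without curvature carry $s-1$ derivatives distributed over $D\mathcal B$ and $DX$. Their norm is at most $C_s\varepsilon|DX|\mathcal N$. The terms with curvature carry at most $s-1$ derivatives, and their norm is at most

$$C_s\,\varepsilon\big(|X|\,\|\mathrm{Ric}\|_{s-1}+\|X\|_{s-1}+1\big).$$

Both commutators are therefore $\mathcal R$.

*(d) The energy identity.* Applying $L$ to (3.11) now gives

$$\partial_\tau LX=a^{-1}\mathcal DLX+\varepsilon\mathcal B^iD_iLX+F_XLX+F_WLW+\mathcal R .$$

Pair this with $\mathcal HLX$ and integrate over $\Sigma$. The term containing $a^{-1}$ vanishes, because $\mathcal D$ is skew-adjoint and $\mathcal H$ is the identity where $\mathcal D$ acts. Integrating the next term by parts leaves the bounded coefficient $\varepsilon D_i(\mathcal H\mathcal B^i)$.

The matrix $\partial_\tau\mathcal H$ is bounded by an absolute constant. This follows from (3.8), (3.9) and the hypothesis $|Du|+|Dv|\le a$, and it is why Step 4 had to be sharp.

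Thus $\mathcal E_1=\big(\int_\Sigma\langle\mathcal HLX,LX\rangle\big)^{1/2}$ satisfies

$$\mathcal E_1'\le C_0\,\mathcal E_1+\mathcal R,$$

where $C_0$ is absolute and in particular independent of $s$.

*(e) The spatial curvature.* Since $\partial_\tau\gamma=2\kappa$, the tensor $\partial_\tau D^{s-2}\mathrm{Ric}$ is a sum of contractions of $D^s\kappa$ and terms $D^i\kappa*D^j\mathrm{Ric}$ with $i+j=s-2$. By (B.2) and (B.3), $\mathcal E_2=\|D^{s-2}\mathrm{Ric}\|$ obeys

$$\mathcal E_2'\le K_s\,\mathcal E_1+\mathcal R$$

for some constant $K_s\ge1$.

*(f) Conclusion.* Put $\mathcal E=1+\mathcal E_1+K_s^{-1}\mathcal E_2$. By (B.1) and (B.3), it is comparable to $\mathcal N$, with constants depending on $s$. We have shown that

$$\mathcal E'\le(C_0+1)\,\mathcal E+C_s\big(a_0^{1/2}\mathcal E+\|X\|_{s-1}+1\big).$$

Grönwall's inequality proves the first assertion for every $s$.

For the second, (B.1) gives $C_s\|X\|_{s-1}\le\frac12\mathcal E+C_s'$. Choose $a_0$ so that $C_sa_0^{1/2}\le\frac12$. Then $\mathcal E'\le(C_0+2)\mathcal E+C_s''$, and the claim follows with $\beta=C_0+2$. ∎

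## References

1. J. T. Gálvez Ghersi, *Bimetric Models of Gravity and Cosmology in the Early Universe*, arXiv:1312.3548.
2. J. D. Bekenstein, Phys. Rev. D **48** (1993) 3641.
3. M. A. Clayton and J. W. Moffat, *Scalar-tensor gravity theory for dynamical light velocity*, gr-qc/9910112.
4. M. A. Clayton and J. W. Moffat, *A scalar-tensor cosmological model with dynamical light velocity*, gr-qc/0101126.
5. N. Kaloper, *Disformal inflation*, hep-ph/0312002.
6. B. A. Bassett, S. Liberati, C. Molina-París and M. Visser, *Geometrodynamics of variable-speed-of-light cosmologies*, astro-ph/0001441.
7. J. Magueijo, *Bimetric varying speed of light theories and primordial fluctuations*, arXiv:0807.1689.
8. C. van de Bruck, T. Koivisto and C. Longden, *Disformally coupled inflation*, arXiv:1510.01650.
9. I. Rodnianski and J. Speck, *Stable Big Bang formation in near-FLRW solutions to the Einstein-scalar field and Einstein-stiff fluid systems*, arXiv:1407.6298.
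10. G. Fournodavlos, I. Rodnianski and J. Speck, *Stable Big Bang formation for Einstein's equations: the complete sub-critical regime*, arXiv:2012.05888.
11. H. Oude Groeniger, O. Petersen and H. Ringström, *Formation of quiescent big bang singularities*, arXiv:2309.11370.
12. D. Fajman and L. Urban, *Cosmic censorship near FLRW spacetimes with negative spatial curvature*, arXiv:2211.08052.
13. F. Beyer and T. A. Oliynyk, *Localized big bang stability for the Einstein-scalar field equations*, Arch. Ration. Mech. Anal. **248** (2024).
14. F. Beyer, D. Garfinkle, J. Isenberg and T. A. Oliynyk, *Big bang stability and isotropisation for the Einstein-scalar field equations in the ekpyrotic regime*, arXiv:2604.00297.
15. H. Ringström, *Linear systems of wave equations on cosmological backgrounds with convergent asymptotics*, arXiv:1707.02803.
16. H. Friedrich, *Hyperbolic reductions for Einstein's equations*, Class. Quantum Grav. **13** (1996) 1451.
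17. C. de Rham and A. J. Tolley, *DBI and the Galileon reunited*, arXiv:1003.5917.
18. T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Ration. Mech. Anal. **58** (1975) 181.
19. H. Ringström, *The Cauchy Problem in General Relativity*, EMS, 2009.
20. R. S. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. **17** (1982) 255.
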